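# The price of availability: asymptotically exact rate and distance bounds for locally repairable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A code has $(r,t)$-availability if every symbol can be repaired from each of $t$ disjoint sets of at most $r$ other symbols. For large $r$, the best general bound forces a redundancy of roughly $(\ln t)/r$, while the known constructions spend $t/r$. We prove that $t/r$ is necessary, for all codes over all alphabets. We then determine the rate–distance tradeoff over large alphabets to first order in $1/r$: the optimal rate at relative distance $\delta$ is
$$1-\delta-(1+o(1))\,\frac{t\,(1-\delta^{1/t})}{r}.$$
We also treat repair groups with larger local distance and prove an alphabet-dependent bound. It determines the optimal redundancy of binary codes asymptotically for every local distance. The main tool is a Caro–Wei-type inequality for arbitrary systems of repair sets.

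## 1. Introduction

Let $C\subseteq\Sigma^n$ be a nonempty code, not necessarily linear. Put $q=|\Sigma|\ge2$ and $k=\log_q|C|$.

The code has **$(r,t)$-availability** if every coordinate $j$ has $t$ pairwise disjoint *repair sets* $R_{j,1},\dots,R_{j,t}\subseteq[n]\setminus\{j\}$ of size at most $r$, each of which determines symbol $j$. We call $B_{j,i}=\{j\}\cup R_{j,i}$ a *repair group*. Repair sets of different coordinates may overlap arbitrarily.

For $\rho\ge3$, the code has **local distance $\rho$** if, in addition, distinct words of each restriction $C|_{B_{j,i}}$ differ in at least $\rho$ positions [4, 14]. By $\rho=2$ we mean plain availability.

Let $R_q^{(\rho)}(r,t,\delta)$ be the limit superior, as $n\to\infty$, of the largest rate $k/n$ of such a code with minimum distance at least $\delta n$. We write $R_\infty^{(\rho)}$ when the alphabet is unrestricted and may grow with $n$. We omit $\rho$ when it equals $2$.

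For $t=1$ the large-alphabet tradeoff is known: $R_\infty(r,1,\delta)=\frac r{r+1}(1-\delta)$ [1]. Cadambe and Mazumdar [2] and Grezet, Freij-Hollanti, Westerbäck and Hollanti [3] gave alphabet-dependent refinements. These bounds come from assembling repair groups into a large set of coordinates with small entropy. We solve that problem, to first order, when every symbol has several repair groups.

### 1.1 Previous results

**Rate.** Tamo, Barg and Frolov [7] proved
$$\frac kn\le\prod_{i=1}^t\Big(1+\frac1{ir}\Big)^{-1}=1-\frac{1+\frac12+\dots+\frac1t}{r}+O_t(r^{-2}).$$
Wang, Zhang and Liu [8] constructed codes of rate $r/(r+t)=1-t/r+O_t(r^{-2})$. For linear codes this is optimal when $t=2$ [9], and for $t=3$ the rate is at most $r^2/(r+1)^2$ [10]. For $t\ge3$, the coefficient of $1/r$ was therefore only known to lie between $\max(2,\,1+\frac12+\dots+\frac1t)$ and $t$, even for binary linear codes.

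Balaji and Kumar [11] obtained the coefficient $t$ for the special class of *strict* availability codes; see also Kadhe and Calderbank [12]. These are linear codes whose parity-check matrix has all row weights $r+1$ and all column weights $t$, with any two rows meeting at most once. Their proof transposes this matrix, so it relies on that structure.

**Distance.** The Singleton-type bounds in [5, 6, 7, 13] give
$$1-\delta-R_\infty(r,t,\delta)\ge\frac{1-\delta-o(1)}r,$$
which to first order is the bound for $t=1$. For linear codes, the recursion for generalized Hamming weights used in [9, 11] raises the numerator to $2(1-\sqrt\delta)$ for all $t\ge2$. Expander-based constructions appear in [7, 13]. The authors of [7] pointed out the gap between their upper and lower bounds and asked which side is loose. The recent linear programming bounds of [14] address finite lengths.

### 1.2 New results

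**Theorem 1 (rate).** Every code with $(r,t)$-availability, of any length and over any alphabet, satisfies
$$1-\frac kn\ \ge\ \int_0^1\frac{ds}{1+r\,s^{1-1/t}}.$$
Consequently, for all $q\ge2$ and $t\ge3$,
$$\frac tr\Big(1-\frac\pi2\,r^{-1/(t-1)}\Big)\ \le\ 1-R_q(r,t,0)\ \le\ \frac t{r+1}.$$

So product codes and the codes of [8] have asymptotically optimal redundancy for every fixed $t$. The improvement already appears at moderate $r$. For $t=3$ the integral equals $\frac3r\big(1-\frac{\arctan\sqrt r}{\sqrt r}\big)$, which gives these bounds on the rate.

| $r$ | upper bound [10] | Theorem 1 | construction [8] |
|---|---|---|---|
| 10 | 0.8264 | 0.8200 | 0.7692 |
| 20 | 0.9070 | 0.8953 | 0.8696 |
| 100 | 0.9803 | 0.9744 | 0.9709 |

For real $\tau>0$ and $s\in[0,1]$, define
$$\psi_\tau(s)=\tau\,(1-s^{1/\tau})=\int_s^1x^{1/\tau-1}\,dx .$$

**Theorem 2 (rate–distance tradeoff).** Fix $\rho\ge2$ and $\delta\in[0,1)$. Let $r\to\infty$ and $t=t(r)\ge1$, where $t=o(r)$ if $\delta>0$ and $t=o(\log r)$ if $\delta=0$. Then
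$$R_\infty^{(\rho)}(r,t,\delta)=1-\delta-(1+o(1))\,\frac{(\rho-1)\,\psi_t(\delta)}{r}.$$
This rate is attained by linear codes over any finite fields with $(\log q)/r\to\infty$. The field size need not grow with $n$.

As $t\to\infty$, $\psi_t(\delta)$ increases to $\ln(1/\delta)$. Thus the cost of availability is linear in $t$ at $\delta=0$, but saturates at every positive relative distance.

Both upper bounds follow from one alphabet-dependent bound, valid for all parameters. Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and distance at least $d$. Put
$$\alpha_q(\delta)=\limsup_{n\to\infty}\frac1n\log_qA_q(n,\lceil\delta n\rceil),\qquad \sigma_q(m)=m-\log_qA_q(m,\rho).$$
The function $\sigma_q$ is nondecreasing, because $A_q(m+1,\rho)\le qA_q(m,\rho)$. Also $\sigma_q(m)=m$ for $1\le m\le\rho-1$, and $\sigma_q\equiv1$ when $\rho=2$.

**Theorem 3 (alphabet-dependent bound).** Choose any integer $m\ge1$ and put
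$$\sigma=\sigma_q(m),\qquad\theta=(m-1)(\sigma-1),\qquad I=\int_0^1\frac{ds}{1+\theta+rs^{1-1/t}},$$
$$\tau=(r+1)I,\qquad\eta=(m-1)\sigma I.$$

(a) Every $q$-ary code with $(r,t)$-availability and local distance $\rho$ satisfies $n-k\ge\sigma In$.

(b) Whenever $0<\delta\le u<1-\eta$,
$$R_q^{(\rho)}(r,t,\delta)\ \le\ 1-u-\frac{\sigma\,\psi_\tau(u+\eta)}{r+1}+u\,\alpha_q(\delta/u).$$

For plain availability take $m=1$, so that $\sigma=1$ and $\theta=\eta=0$. Then $t=1$ gives $\tau=1$ and recovers the bound of [2], while $t\ge2$ gives $\tau>1$.

**Corollary 4 (fixed alphabets).** Fix $q$, $t$ and $\rho\ge3$, and let $r\to\infty$. Then
$$(t-o(1))\,\frac{\sigma_q(\lfloor r/\ln^2r\rfloor)}r\ \le\ 1-R_q^{(\rho)}(r,t,0)\ \le\ t\,\frac{\sigma_q(r+1)}{r+1}.$$
In particular,
$$1-R_2^{(\rho)}(r,t,0)\sim t\Big\lfloor\frac{\rho-1}2\Big\rfloor\frac{\log_2r}r,$$
and $1-R_q^{(3)}(r,t,0)\sim t\,(\log_qr)/r$ for every prime power $q$.

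Tightness in these results is asymptotic in $r$. For very small $r$, or for $t$ much larger than $r$, earlier bounds can be stronger. We do not claim that Theorem 3(b) is tight for a fixed alphabet and $\delta>0$.

### 1.3 Method

We remove repair groups one at a time and track a potential function, as in Shearer's bound for triangle-free graphs [15]. The potential depends on ratios of auxiliary weights, as in the work of Martinsson and Steiner [16]. Before each removal we re-optimize the weights. This idea appears in recent work of OpenAI on clique-free graphs; see the account in [17].

Our key step is to remove a *lightest* repair group at a near-critical weighting. Criticality accounts for its effect on all other coordinates, however the groups overlap. The remaining terms lie inside the removed group, where disjointness controls them.

## 2. A peeling theorem

A *$t$-system* on a finite set $V$ assigns to each $j\in V$ pairwise disjoint sets $R_{j,1},\dots,R_{j,t}\subseteq V\setminus\{j\}$. These sets may be empty. Write $B_{j,i}=\{j\}\cup R_{j,i}$.

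A *peeling sequence* is a sequence of groups $B_\ell=B_{j_\ell,i_\ell}$, for $\ell=1,\dots,M$, such that
$$j_\ell\notin B_1\cup\dots\cup B_{\ell-1}.$$
Its *new parts* are $X_\ell=B_\ell\setminus(B_1\cup\dots\cup B_{\ell-1})$. They are nonempty and disjoint, so $M\le|V|$.

Fix $\theta\ge0$. Only $\theta=0$ is needed for plain availability. For $x\ge0$ define
$$f(x)=\int_0^1\frac{a^{t-1}}{1+\theta+xa^{t-1}}\,da,\qquad g(x)=f(x)+xf'(x).$$

**Lemma 5.** The function $f$ is smooth, decreasing and convex, with $0<f\le1/t$. The function $g$ is decreasing, and
$$t\,g(x)-xf'(x)=\frac1{1+\theta+x}.\tag{1}$$

*Proof.* The claims about $f$ follow directly from its integrand. Differentiating under the integral gives
$$g(x)=\int_0^1\frac{(1+\theta)\,a^{t-1}}{(1+\theta+xa^{t-1})^2}\,da,$$
which is decreasing. Finally,
$$\frac{d}{da}\,\frac{a^t}{1+\theta+xa^{t-1}}=\frac{t\,a^{t-1}}{1+\theta+xa^{t-1}}-\frac{(t-1)\,x\,a^{2t-2}}{(1+\theta+xa^{t-1})^2}.$$
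Integrating over $[0,1]$ gives $1/(1+\theta+x)=tf(x)+(t-1)xf'(x)$, which is (1). ∎

For weights $w\in(0,\infty)^V$, write $w(S)=\sum_{v\in S}w_v$ and define
$$\Phi_V(w)=\sum_{j\in V}\sum_{i=1}^tf\Big(\frac{w(R_{j,i})}{w_j}\Big).$$

**Theorem 6.** For every $t$-system and every $w^0\in(0,\infty)^V$, there is a peeling sequence with
$$\sum_{\ell=1}^M\frac{|X_\ell|}{|X_\ell|+\theta}\ \ge\ \Phi_V(w^0).$$

*Proof.* Let $P(V)$ be the maximum of the left side over all peeling sequences. We use induction on $|V|$. The case $V=\emptyset$ is trivial. Let $V\neq\emptyset$ and fix $\varepsilon>0$.

**Step 1: choose near-critical weights.** We claim that there is $w\in(0,\infty)^V$ with
$$\Phi_V(w)\ge\Phi_V(w^0)\qquad\text{and}\qquad\Big|w_v\frac{\partial\Phi_V}{\partial w_v}(w)\Big|\le\varepsilon\quad\text{for all }v\in V.\tag{2}$$

In the coordinates $\xi_v=\ln w_v$, the potential is a smooth function $F:\mathbb R^V\to[0,|V|]$. Let $\xi^0$ correspond to $w^0$. For $\kappa>0$, the function $F(\xi)-\kappa\|\xi-\xi^0\|^2$ attains its maximum at some point $\xi$. At that point $F(\xi)\ge F(\xi^0)$ and $\kappa\|\xi-\xi^0\|^2\le|V|$. Hence
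$$\|\nabla F(\xi)\|=2\kappa\|\xi-\xi^0\|\le2\sqrt{\kappa|V|}.$$
Taking $\kappa$ small proves (2).

**Step 2: remove a lightest group.** Let $X$ be a group $B_{j,i}$ of minimum weight, and put $W=w(X)$. On $U=V\setminus X$, the sets $R_{j,i}\setminus X$ form a $t$-system. Prefixing $X$ to a peeling sequence of this system gives a peeling sequence of the original system, with the same subsequent new parts. By induction,
$$P(V)\ge\frac{|X|}{|X|+\theta}+\Phi_U(w|_U).\tag{3}$$

**Step 3: reduce the loss of potential to terms inside $X$.** Put
$$x_{j,i}=\frac{w(R_{j,i})}{w_j},\qquad y_{j,i}=\frac{w(R_{j,i}\cap X)}{w_j}.$$
Multiply all weights in $X$ by $e^h$ and differentiate at $h=0$. The derivative of $x_{j,i}$ is $y_{j,i}$ if $j\in U$, and it is $y_{j,i}-x_{j,i}$ if $j\in X$. So (2) gives
$$\sum_{j\in U}\sum_if'(x_{j,i})\,y_{j,i}+\sum_{j\in X}\sum_if'(x_{j,i})\,(y_{j,i}-x_{j,i})\le\varepsilon|V|.\tag{4}$$
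By convexity, $f(x)-f(x-y)\le f'(x)\,y$. Combining this with (4),
$$\begin{aligned}
\Phi_V(w)-\Phi_U(w|_U)
&=\sum_{j\in X}\sum_if(x_{j,i})+\sum_{j\in U}\sum_i\big[f(x_{j,i})-f(x_{j,i}-y_{j,i})\big]\\
&\le\varepsilon|V|+\sum_{j\in X}\sum_i\big[g(x_{j,i})-f'(x_{j,i})\,y_{j,i}\big].
\end{aligned}\tag{5}$$

**Step 4: use minimality and disjointness.** Fix $j\in X$, and put $p_j=w_j/W$ and $z_j=1/p_j-1$. Every group of $j$ has weight at least $W$, so
$$x_{j,i}\ge z_j\quad\text{for all }i.$$
The sets $R_{j,i}\cap X$ are disjoint subsets of $X\setminus\{j\}$, so
$$\sum_iy_{j,i}\le z_j.$$
Both $g$ and $-f'$ are decreasing, and $-f'\ge0$. Therefore, by (1),
$$\sum_i\big[g(x_{j,i})-f'(x_{j,i})\,y_{j,i}\big]\le t\,g(z_j)-z_jf'(z_j)=\frac1{1+\theta+z_j}=\frac{p_j}{1+\theta p_j}.$$
The map $p\mapsto p/(1+\theta p)$ is concave, and $\sum_{j\in X}p_j=1$. By Jensen's inequality, (5) becomes
$$\Phi_V(w)-\Phi_U(w|_U)\le\varepsilon|V|+\frac{|X|}{|X|+\theta}.$$
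Together with (2) and (3), this gives $P(V)\ge\Phi_V(w^0)-\varepsilon|V|$. Let $\varepsilon\to0$. ∎

Now suppose $|V|=n$ and all repair sets have size at most $r$. Taking $w^0\equiv1$ and substituting $s=a^t$ yields a peeling sequence with
$$\sum_\ell\frac{|X_\ell|}{|X_\ell|+\theta}\ \ge\ n\,t\,f(r)=n\int_0^1\frac{ds}{1+\theta+rs^{1-1/t}}.\tag{6}$$

## 3. The rate bounds

Let $C$ have $(r,t)$-availability and local distance $\rho$. For $T\subseteq[n]$, define the *deficiency*
$$\Delta(T)=|T|-\log_q\big|C|_T\big|.$$
It is nondecreasing under inclusion, with $\Delta(\emptyset)=0$ and $\Delta([n])=n-k$.

**Lemma 7.** If $j\notin T$ and $B=B_{j,i}$, then $\Delta(T\cup B)\ge\Delta(T)+\sigma_q(|B\setminus T|)$.

*Proof.* Put $X=B\setminus T$, and consider the codewords with a given restriction to $T$. If $\rho\ge3$, their distinct restrictions to $X$ are at distance at least $\rho$. If $\rho=2$, symbol $j\in X$ is determined by the other symbols in $X$. In both cases there are at most $q^{|X|-\sigma_q(|X|)}$ restrictions to $X$. ∎

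Let $m,\sigma,\theta,I,\tau,\eta$ be as in Theorem 3. The choice $\theta=(m-1)(\sigma-1)$ ensures that
$$\frac{\sigma x}{x+\theta}\le1\qquad\text{for }1\le x\le m-1.\tag{7}$$

*Proof of Theorem 3(a).* We have $\sigma_q(x)\ge\sigma x/(x+\theta)$ for every integer $x\ge1$. For $x<m$ this follows from (7), and for $x\ge m$ it follows from monotonicity. Apply Lemma 7 along the sequence in (6):
$$n-k\ge\sum_\ell\sigma_q(|X_\ell|)\ge\sigma In.\qquad∎$$

*Proof of Theorem 1.* The first inequality is Theorem 3(a) with $m=1$. In this case
$$I=\frac tr\Big(1-\int_0^1\frac{da}{1+ra^{t-1}}\Big).$$
For $t\ge3$,
$$\int_0^\infty\frac{da}{1+ra^{t-1}}=r^{-1/(t-1)}\,\frac{\pi/(t-1)}{\sin(\pi/(t-1))}\le\frac\pi2\,r^{-1/(t-1)}.$$
For the other direction, take the arrays on $[r+1]^t$ over $\mathbb Z/q\mathbb Z$ whose axis-parallel lines all sum to zero. This code has $(r,t)$-availability and rate $(r/(r+1))^t\ge1-t/(r+1)$. Its Cartesian powers have the same properties. ∎

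## 4. Large sets with small entropy

To bound the distance we need a set of prescribed size with large deficiency. Every subsequence of a peeling sequence is again a peeling sequence, so we choose one at random.

**Proposition 8.** Let $s\in(0,1)$, and let $n$ be sufficiently large in terms of $r$ and $m$. Then there is $T\subseteq[n]$ with
$$|T|\le(1-s+\eta)\,n+n^{2/3}+m,\qquad\Delta(T)\ge\frac{\sigma\,\psi_\tau(s)}{r+1}\,n-n^{2/3}.$$

*Proof.* Take the sequence in (6), and choose numbers $\lambda_\ell$ with
$$0\le\lambda_\ell\le\frac{|X_\ell|}{|X_\ell|+\theta},\qquad\sum_\ell\lambda_\ell=In.$$
Put
$$\gamma=1-s^{1/\tau},\qquad\Delta_0=\sigma\gamma In=\frac{\sigma\psi_\tau(s)}{r+1}\,n.$$
Mark each index $\ell$ independently with probability $1-s^{\lambda_\ell/\tau}$. This probability is at least $\gamma\lambda_\ell$, by concavity in $\lambda_\ell\in[0,1]$.

**The marked groups cover few coordinates.** Let $T_0$ be their union, and let $L_v=\sum_{\ell:\,v\in B_\ell}\lambda_\ell$. Then $\Pr[v\notin T_0]=s^{L_v/\tau}$, and
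$$\sum_vL_v\le(r+1)In=\tau n.$$
Jensen's inequality gives $\mathbb E|T_0|\le(1-s)n$.

**Building the set.** Start with $T=\emptyset$ and process $\ell=1,\dots,M$ in order:

- If $|B_\ell\setminus T|<m$, call the step *small*, add $B_\ell$ to $T$, and set $G_\ell=1$.
- Otherwise, if $\ell$ is marked, add $B_\ell$ to $T$ and set $G_\ell=\sigma$.
- Otherwise leave $T$ unchanged and set $G_\ell=0$.

Before step $\ell$ we have $T\subseteq B_1\cup\dots\cup B_{\ell-1}$. Thus $j_\ell\notin T$, and Lemma 7 shows that the step increases $\Delta(T)$ by at least $G_\ell$.

In a small step, $|X_\ell|\le|B_\ell\setminus T|\le m-1$, so $\sigma\lambda_\ell\le1$ by (7). Whether a step is small depends only on the earlier marks. In either case, therefore,
$$\mathbb E[G_\ell\mid\text{earlier marks}]\ge\sigma\gamma\lambda_\ell.$$
These conditional expectations sum to at least $\Delta_0$.

**Concentration.** The sum of the martingale differences $G_\ell-\mathbb E[G_\ell\mid\text{earlier marks}]$ has variance at most $n\sigma^2\le nm^2$. Changing one mark changes $|T_0|$ by at most $r+1$, so the Efron–Stein inequality gives $\operatorname{Var}|T_0|\le n(r+1)^2$. By Chebyshev's inequality, for large $n$ some outcome satisfies both
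$$|T_0|\le(1-s)n+n^{2/3}\qquad\text{and}\qquad\sum_\ell G_\ell\ge\Delta_0-n^{2/3}.$$

Fix this outcome. Stop the process as soon as the sum of the $G_\ell$ reaches $\Delta_0$, or at the end if it never does. The resulting set has the required deficiency. At most $\Delta_0+1$ small steps have occurred, so
$$|T|\le|T_0|+(m-1)(\Delta_0+1)\le|T_0|+\eta n+m.\qquad∎$$

*Proof of Theorem 3(b).* Take $s\in(u+\eta,1)$. For large $n$, the set in Proposition 8 has at most $n-\lfloor un\rfloor$ elements. Enlarge it to exactly this size, which cannot decrease its deficiency.

Now shorten the code, as in [2, 3]. Codewords that agree on $T$ form a code of length $\lfloor un\rfloor$ and distance at least $\delta n$. Hence
$$k\le n-\lfloor un\rfloor-\frac{\sigma\,\psi_\tau(s)}{r+1}\,n+n^{2/3}+\log_qA_q(\lfloor un\rfloor,\lceil\delta n\rceil).\tag{8}$$
Divide by $n$, let $n\to\infty$, and then let $s\downarrow u+\eta$. ∎

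For $m=\rho-1$ we have $\sigma=\rho-1$, and none of $\theta,\tau,\eta$ depends on $q$. For $u=\delta$ the last term of (8) is at most $1$. The argument is then uniform in $q$, and gives
$$R_\infty^{(\rho)}(r,t,\delta)\le1-\delta-\frac{(\rho-1)\,\psi_\tau(\delta+\eta)}{r+1}\qquad(0<\delta<1-\eta).\tag{9}$$

## 5. A matching construction

Following the approach of [7, 13], we combine local checks on a random hypergraph with global checks. We give a self-contained analysis that is uniform in $t$. Write $x_+=\max(x,0)$.

**Proposition 9.** Let $b=\rho-1\le r$ and $N=r+1$, and let $q\ge N$ be a prime power. Put $\zeta=\sqrt{t/N}+bt/N$. For every $\delta\in[0,1)$, linear codes give
$$R_q^{(\rho)}(r,t,\delta)\ge1-\delta-\frac bN\,\psi_t\big((\delta-\zeta)_+\big)-\log_q2.$$

*Proof.* Let $n$ be a large multiple of $N$. Choose $t$ independent uniformly random partitions of $[n]$ into labelled blocks of size $N$. For $E\subseteq[n]$, let $\Gamma(E)$ be the total number of blocks that meet $E$.

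**Expansion.** We claim that, with probability $1-o(1)$,
$$\frac{|E|}n\le\Big(\frac{N\,\Gamma(E)}{tn}\Big)^t+\sqrt{t/N}\qquad\text{for all }E\subseteq[n].\tag{10}$$

Fix a collection of block labels containing a fraction $a_i$ of the labels of partition $i$, and put $p=\prod_ia_i$. Let $Z$ be the number of points that lie in a chosen block in every partition. A given set $S$ consists of such points with probability at most $p^{|S|}$. Hence, for $\beta\ge0$,
$$\mathbb E\,e^{\beta Z}\le\sum_S(e^\beta-1)^{|S|}p^{|S|}=(1-p+pe^\beta)^n.$$
The right side is the moment generating function of a binomial variable. So the Chernoff–Hoeffding bound gives
$$\Pr\big[Z\ge(p+\sqrt{t/N})\,n\big]\le e^{-2tn/N}.$$
Take a union bound over the $2^{tn/N}$ collections of labels. Applying the result to the blocks that meet $E$, and using $p\le(\sum_ia_i/t)^t$, proves (10).

**Disjointness.** Call a point *bad* if it shares a block with the same other point in two different partitions. The expected number of bad points is at most
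$$n(n-1)\binom t2\Big(\frac r{n-1}\Big)^2=O_{r,t}(1).$$
We can therefore fix partitions that satisfy (10) and have $O_{r,t}(1)$ bad points.

**A consequence of expansion.** Put
$$h_0=\max_{|E|\le\delta n}\big(|E|-b\,\Gamma(E)\big)\ge0,\qquad\nu=(\delta-\zeta)_+^{1/t}\le1.$$
If $|E|>(\delta-bt/N)n$, then (10) gives $\Gamma(E)\ge\nu tn/N$. Otherwise $|E|$ itself is at most $(\delta-\nu bt/N)n$. Thus
$$h_0\le(\delta-\nu bt/N)\,n.\tag{11}$$

**The code.** On each block impose the $b$ parity checks of an $[N,N-b,b+1]$ Reed–Solomon code. Scale its coordinates by uniformly random nonzero multipliers, independently for all blocks and coordinates. Add $h$ independent uniformly random global parity checks.

Fix a vector with support $E\ne\emptyset$, and a block that meets $E$ in $a\ge1$ positions. If $a\le b$, the vector fails the checks of that block. If $a>b$, the Reed–Solomon code has at most $(q-1)^{a-b}$ words with that exact support, because any $b$ coordinates are determined by the others. In either case the vector passes with probability at most $(q-1)^{-b}$.

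The expected number of nonzero codewords of weight at most $\delta n$ is therefore at most
$$\sum_{0<|E|\le\delta n}(q-1)^{|E|-b\Gamma(E)}\,q^{-h}\le2^nq^{h_0-h}.$$
For $h=h_0+\lceil n\log_q2\rceil+1$ this is less than $1$. Hence some choice gives a code of distance greater than $\delta n$.

Shorten this code at the bad points. The $t$ blocks through any remaining point now meet only in that point. So the shortened code has $(r,t)$-availability and local distance $\rho$. Its dimension is at least $n-btn/N-h-O_{r,t}(1)$, and (11) gives the stated rate. ∎

## 6. The asymptotic formulas

We first compare $\tau$ with $t$.

**Lemma 10.** Suppose that $s_0=\sqrt{(1+\theta)/r}$ is less than $1$, and put $L=\ln(1/s_0)$. Then
$$\frac1t\le\frac1\tau\le(1+s_0)\Big(\frac1t+\frac1L\Big).$$

*Proof.* The denominator in the integral $I$ is at least $(r+1)s^{1-1/t}$, so $\tau\le t$.

For $s\ge s_0$ we have $1+\theta=s_0^2r\le s_0\,rs^{1-1/t}$. Restricting the integral to $[s_0,1]$ gives
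$$\tau\ge rI\ge\frac{\psi_t(s_0)}{1+s_0}=\frac{t\,(1-e^{-L/t})}{1+s_0}\ge\frac1{1+s_0}\cdot\frac{tL}{t+L},$$
where we used $1-e^{-x}\ge x/(1+x)$. ∎

*Proof of Theorem 2.* Take $m=\rho-1$. Then $\sigma=\rho-1$, and $\theta=(\rho-2)^2$ is constant. In Proposition 9 choose $q$ with $\log_q2=o(1/r)$.

Suppose first that $\delta=0$ and $t=o(\log r)$. Lemma 10 gives $\tau\sim t$. By Theorem 3(a), the redundancy $1-k/n$ is at least $(1-o(1))(\rho-1)t/r$. Proposition 9 matches this, since $\psi_t(0)=t$.

Now suppose that $\delta>0$ and $t=o(r)$. Lemma 10 gives $1/\tau-1/t=O(1/\log r)$, uniformly in $t$. Also $\eta=O(t/r)\to0$ and $\zeta\to0$. The function
$$(y,s)\longmapsto\int_s^1x^{y-1}\,dx$$
is uniformly continuous on $[0,2]\times[\delta/2,1]$. Hence both $\psi_\tau(\delta+\eta)$ and $\psi_t(\delta-\zeta)$ equal $\psi_t(\delta)+o(1)$. Since $\psi_t(\delta)\ge1-\delta>0$, the theorem follows from (9) and Proposition 9. ∎

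*Proof of Corollary 4.* Take $m=\lfloor r/\ln^2r\rfloor$. The Gilbert–Varshamov bound gives $\sigma_q(m)=O(\log r)$, so $\theta=o(r)$. Lemma 10 gives $\tau\to t$, and Theorem 3(a) gives the first inequality.

For the second, let $A\subseteq(\mathbb Z/q\mathbb Z)^{r+1}$ be a largest code of distance $\rho$. On every axis-parallel line of $[r+1]^t$, require the symbols to lie in an independent uniformly random translate of $A$. With $n=(r+1)^t$, the expected number of admissible arrays is
$$q^{\,n-\sigma_q(r+1)\,tn/(r+1)}.$$
Choose translates that attain at least this number, and take Cartesian powers.

Finally, the Hamming bound and shortened binary BCH codes, extended when $\rho$ is even, give $\sigma_2(m)=\lfloor(\rho-1)/2\rfloor\log_2m+O_\rho(1)$. For $\rho=3$ and a prime power $q$, the Hamming bound and shortened Hamming codes give $\sigma_q(m)=\log_qm+O(1)$. ∎

## 7. Remarks

**Unequal repair sets.** With $\theta=0$, Theorem 6 and Lemma 7 give
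$$n-k\ge\sum_{j,i}f(|R_{j,i}|).$$
Since $f$ is convex and decreasing, the first inequality of Theorem 1 only needs the *average* size of a repair set to be at most $r$. If $t$ is fixed and the repair sets have sizes $r_1,\dots,r_t\to\infty$, the optimal redundancy is $(1+o(1))\sum_i1/r_i$. Product codes attain it.

**Some restriction on $t$ is necessary at $\delta=0$.** Fix $D\ge2$ and let $Q\to\infty$ through powers of two. The point–line incidence matrix of $\mathbb F_Q^D$ has binary rank $o(Q^D)$ [18]. Use it as a parity-check matrix, with the lines as coordinates. The resulting code has $t=Q$ and $r+1=(Q^D-1)/(Q-1)$, and its redundancy is $o(t/r)$. So the formula $t/r$, which holds for $t=o(\log r)$, fails for some $t\le r^\varepsilon$, for every $\varepsilon>0$. The location of the transition is open.

**Alphabet size.** For $\delta>0$, our construction uses $\log q\gg r$. We do not know whether alphabets of size polynomial in $r$ attain the tradeoff of Theorem 2 when $t\ge2$.

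## References

1. P. Gopalan, C. Huang, H. Simitci, S. Yekhanin. On the locality of codeword symbols. *IEEE Trans. Inf. Theory*, 2012.
2. V. Cadambe, A. Mazumdar. Bounds on the size of locally recoverable codes. *IEEE Trans. Inf. Theory*, 2015.
3. M. Grezet, R. Freij-Hollanti, T. Westerbäck, C. Hollanti. Alphabet-dependent bounds for linear locally repairable codes based on residual codes. arXiv:1810.08510.
4. N. Prakash, G. M. Kamath, V. Lalitha, P. V. Kumar. Optimal linear codes with a local-error-correction property. *ISIT*, 2012.
5. A. Wang, Z. Zhang. Repair locality with multiple erasure tolerance. *IEEE Trans. Inf. Theory*, 2014.
6. A. S. Rawat, D. S. Papailiopoulos, A. G. Dimakis, S. Vishwanath. Locality and availability in distributed storage. arXiv:1402.2011.
7. I. Tamo, A. Barg, A. Frolov. Bounds on the parameters of locally recoverable codes. *IEEE Trans. Inf. Theory*, 2016. arXiv:1506.07196.
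8. A. Wang, Z. Zhang, M. Liu. Achieving arbitrary locality and availability in binary codes. arXiv:1501.04264.
9. N. Prakash, V. Lalitha, P. V. Kumar. Codes with locality for two erasures. *ISIT*, 2014.
10. W. Song, C. Yuen. Locally repairable codes with functional repair and multiple erasure tolerance. Preprint, 2015.
11. S. B. Balaji, P. V. Kumar. Bounds on the rate and minimum distance of codes with availability. arXiv:1611.00159.
12. S. Kadhe, R. Calderbank. Rate optimal binary linear locally repairable codes with small availability. arXiv:1701.02456.
13. S. Kruglik, A. Frolov. Bounds and constructions of codes with all-symbol locality and availability. arXiv:1702.01314.
14. M.-H. Kang, M. Xiong, Y. H. Hsieh, P.-W. Lai. Multi-view block distance distributions and linear programming bounds for locally recoverable codes with availability. arXiv:2609.39230.
15. J. B. Shearer. A note on the independence number of triangle-free graphs. *Discrete Math.*, 1983.
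16. A. Martinsson, R. Steiner. Local Shearer bound. Preprint, 2025.
17. Fractional colorings of $K_r$-free graphs with local demands. arXiv:2611.04297.
18. A. Guo, S. Kopparty, M. Sudan. New affine-invariant codes from lifting. *ITCS*, 2013.
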